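# The Dynamical Exponent of Quantum Spin Glasses with Broad Disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Griffiths singularities of an Ising spin glass in a transverse field $\Gamma$ are believed to be governed by one exponent $z(\Gamma)$, for which an exact equation is known in one dimension. We prove an asymptotically exact equation in every dimension $d$, valid when strong bonds are rare:
$$\tau_d\,[\,(|J|/\Gamma)^{d/z}\,]_{\rm av}=1+o(1),$$
where $\tau_d$ is the growth constant of lattice trees. The same $z$ controls the energy gap and the local linear and nonlinear susceptibilities. The model may be undiluted and frustrated. For couplings with power-law tails we obtain $z(\Gamma)$ explicitly at large $\Gamma$, and for broad distributions we locate the fields at which the susceptibilities start to diverge.

## 1 Introduction

A strongly coupled region of a random quantum magnet reverses its spins only by tunnelling. Its probability and its tunnelling rate are both exponentially small in its size, and their competition produces power laws far from any critical point [1,2]. Rieger and Young [3] described this quantum Griffiths phase for the Hamiltonian
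$$H=-\sum_{\langle ij\rangle}J_{ij}\sigma^z_i\sigma^z_j-\Gamma\sum_i\sigma^x_i . \tag{1}$$
From a rare-region argument and simulations in two and three dimensions [4], they concluded that the gap closes as $L^{-z}$. They also concluded that the local linear and nonlinear susceptibilities have tails with exponents $d/z$ and $d/3z$. Their argument does not determine $z$, or the fields at which the averages diverge.

For the chain, Iglói and Rieger later found the exact equation $[(|J|/\Gamma)^{1/z}]_{\rm av}=1$ [5]. For $d\ge2$ there are strong-disorder renormalization studies [6], series expansions [7] and large simulations [8]. The closest rigorous work uses a space-time percolation representation to establish a disordered phase [9,10,11], but does not determine an exponent. To our knowledge, matching upper and lower bounds on $z$ have not been obtained for the frustrated model in $d\ge2$.

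In this article we prove such bounds when most couplings are much smaller than $\Gamma$. This places the system well inside the paramagnet, but allows $z$ to be arbitrarily large. Section 2 states the result and its consequences. Section 3 shows that no region is slower than the formula predicts, and section 4 shows that regions this slow do occur despite frustration. Section 5 discusses what remains open.

## 2 Dynamical Exponent

We consider (1) on $\Lambda=\{-L,\dots,L\}^d$ with free boundaries, at inverse temperature $\beta\le\infty$. The couplings are independent and identically distributed. Their law is either symmetric (the spin glass) or supported on $[0,\infty)$ (the ferromagnet). We measure energies in units of $\Gamma$ and write $x_e=|J_e|/\Gamma$.

Let $\Delta E$ be the gap above the ground state. Add $-b\sigma_0^z$ to $H$, and let $\chi$ and $\chi_{\rm nl}$ be the first and third derivatives of $\langle\sigma^z_0\rangle$ at $b=0$.

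Let $N_n$ be the number of trees in $\mathbb Z^d$ that have $n$ bonds and contain the origin. The limit $\tau_d=\lim N_n^{1/n}$ exists and is finite [12]. One has $\tau_1=1$, and the numerical estimates are $\tau_2\approx5.14$ and $\tau_3\approx10.5$ [13].

The result can be anticipated as follows. A tree of strong bonds reverses with amplitude
$$\prod_e\int e^{-2x_e|t|}\,dt=\prod_e x_e^{-1},$$
which is also the decimation rule of [14]. The $s$-th moment of the lifetime should therefore behave like $\sum_nN_n[x^s]^n_{\rm av}$. This suggests that the relevant quantity is
$$w(s)=\tau_d\,[\,(|J|/\Gamma)^s\,]_{\rm av}. \tag{2}$$

**Theorem.** *Fix $d\ge1$, $0<\epsilon<1$ and $0<s_0<s_1$. There is a $\delta>0$, depending only on these numbers, such that the following holds whenever*
$${\rm Prob}(|J|>\delta\Gamma)\le\delta . \tag{3}$$
*Let $s\in[s_0,s_1]$ and $\eta>0$, and let $t$ be sufficiently large.*

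*(a) If $w(s)\le1-\epsilon$, then for all $L$ and $\beta$*
$${\rm Prob}(\chi>t)+{\rm Prob}(|\chi_{\rm nl}|>t^3)\le t^{-s+\eta},$$
*and ${\rm Prob}(\Delta E\ge L^{-d/s-\eta})\to1$ as $L\to\infty$. The ground state is paramagnetic: $[\,|\langle\sigma_0^z\sigma_j^z\rangle|\,]_{\rm av}$ decays faster than any power of $|j|$, uniformly in $L$.*

*(b) If $1+\epsilon\le w(s)\le\infty$, there is a constant $c$ such that for $L\ge c\ln t$*
$${\rm Prob}(\chi>t/2)\ge t^{-s}\quad(\beta\ge t),\qquad{\rm Prob}(|\chi_{\rm nl}|>t^3/2)\ge t^{-s}\quad(\beta=t).$$
*If the hypothesis of (a) also holds for some exponent in $[s_0,s_1]$, then ${\rm Prob}(\Delta E\le L^{-d/s+\eta})\to1$.*

When (a) applies at $s_-$ and (b) at $s_+$, we write $s_-\le d/z\le s_+$. Since $\chi\le\beta$ and $|\chi_{\rm nl}|\le2\beta^3$, this gives, for $\beta\to\infty$ and $L\ge c\ln\beta$,
$$\beta^{1-s_+}\lesssim[\chi]_{\rm av}\lesssim1+\beta^{1-s_-+\eta},\qquad
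\beta^{3-s_+}\lesssim[\,|\chi_{\rm nl}|\,]_{\rm av}\lesssim1+\beta^{3-s_-+\eta}. \tag{4}$$

### 2.1 Power-law tails

Suppose that ${\rm Prob}(|J|>y)\sim Ay^{-\theta}$. Then (3) holds for large $\Gamma$, and $[|J|^s]_{\rm av}\sim A\theta/(\theta-s)$ as $s\uparrow\theta$. For $s=\theta(1-\alpha A\tau_d\Gamma^{-\theta})$ we get $w(s)\to1/\alpha$. Taking $\alpha$ on either side of $1$ gives
$$z=\frac d\theta\Big[1+(1+o(1))\,A\,\tau_d\,\Gamma^{-\theta}\Big],\qquad\Gamma\to\infty . \tag{5}$$
The leading term comes from single bonds. The variation with $\Gamma$ comes from arbitrarily large trees.

Suppose instead that the moment of order $\theta>0$ is finite and all higher moments are infinite. Then $w(\theta)\to0$, while $w(s)=\infty$ for $s>\theta$. Hence $z=d/\theta$ **exactly** for all large $\Gamma$, and the exponent has a plateau.

### 2.2 Broad distributions

Let $\ln|J|$ be a centred Gaussian of variance $\sigma^2\to\infty$, and consider $\Gamma\ge e^{g\sigma^2}$ with a small fixed $g>0$. Then (3) holds and $w(g)\to0$, so the system is paramagnetic. By (4) and the continuity of $w$, the averages $[\chi]_{\rm av}$ and $[|\chi_{\rm nl}|]_{\rm av}$ diverge as $\beta\to\infty$ below, and stay bounded above, the respective fields
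$$\Gamma_\chi=(1+o(1))\,\tau_d\,[|J|]_{\rm av},\qquad
\Gamma_{\chi_{\rm nl}}=(1+o(1))\,\big(\tau_d\,[|J|^3]_{\rm av}\big)^{1/3}. \tag{6}$$

Bounded couplings are covered as well. Let $|J|=J_1$ with probability $\rho\to0$ and $|J|=1$ otherwise, and let $\Gamma\to\infty$. Then
$$\frac dz=\frac{\ln(1/\tau_d\rho)+o(1)}{\ln(J_1/\Gamma)},$$
provided this ratio stays in a compact subset of $(0,\infty)$.

## 3 Griffiths Phase: Upper Bounds

Here we prove part (a). We choose a small $\gamma\in(0,1)$, then a large $U$, and finally a small $\delta$, all depending only on $d,\epsilon,s_0,s_1$. Distances are in the maximum norm, and $B(i,r)$ is the ball in $\Lambda$.

### 3.1 Comparison with percolation

On $\Lambda\times\mathbb R$ place independent Poisson *cuts* on each site line at rate $1$, and *bridges* on each bond $e$ at rate $2x_e$ [9,10]. Paths follow bridges and uncut segments. Write $\mathbb P$ for this law at fixed couplings. A path *crosses* $D\times[0,t]$ if it joins the bottom to the top inside that set.

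The following form of Newman's comparison [15] holds for couplings of either sign.

**Lemma 1.** *In the imaginary-time path integral, let $f$ depend on the spins in a subset $S$ of a space-time box $\mathcal D$. Changing the spins outside $\mathcal D$ changes the conditional expectation of $f$ by at most $2\|f\|_\infty\,\mathbb P(S\leftrightarrow\mathcal D^c)$.*

*Proof.* Discretize time and use the random-cluster representation. Opening an edge of coupling $K$ restricts the sum over spins. Its conditional probability of being open is therefore at most $1-e^{-2|K|}$.

Reveal edges one at a time, following the cluster of $\mathcal D^c$ in the independent percolation with these probabilities. Use common uniform variables for this percolation and for the two boundary conditions. The resulting cluster is surrounded by edges that are closed in all three systems. On its complement the two spin systems have the same law. In the continuum limit the independent percolation becomes $\mathbb P$. ∎

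Put $q=s_1+4$. The main task is the following estimate.

**Proposition 2.** *Assume the hypothesis of (a), and let $\eta>0$. There is a radius $r(t)=t^{o(1)}$ such that, for large $t$ and every site $i$,*
$$\mathbb P\big((i,0)\text{ is connected to the outside of }B(i,r(t))\times(-t,t)\big)\le t^{-q} \tag{7}$$
*with disorder probability at least $1-t^{-s+\eta}$.*

The proof is a multiscale analysis, as in [9,11], with a grouping of rare regions in the style of Gács [16]. The new requirement is that we may lose only a factor $1+o(1)$ per strong bond.

### 3.2 A single cluster

Call a bond *strong* if $x_e>\delta$, and *weak* otherwise. A *level-0 cluster* is the set of sites of a connected component of strong bonds.

For such a cluster $K$, put $\hat x_e=\max(x_e,U)$. Among the spanning trees of its strong bonds, let $\mathcal T$ maximize $\prod\hat x_e$. Let $n=|K|-1$, and let $\nu$ be the number of strong bonds of $K$ outside $\mathcal T$. Define
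$$u(K)=a^{\nu+1}e^{\gamma n}\prod_{e\in\mathcal T}\hat x_e,\qquad a=12/\gamma. \tag{8}$$
A choice of one cut $t_i$ on each line of $K$ *severs* $K$ if no strong bond $\langle ij\rangle$ of $K$ has a bridge between $t_i$ and $t_j$.

**Lemma 3.** *With probability at least $1/u(K)$, a given unit time interval contains cuts that sever $K$.*

*Proof.* Put $\omega=\gamma/2$, and require exactly one cut per line in $[0,\omega]$. The probability is at least
$$e^{-\omega(n+1)}\int_{[0,\omega]^K}\exp\Big(-2\sum_{\langle ij\rangle\ \rm strong}\hat x_{ij}|t_i-t_j|\Big)\prod_i dt_i .$$
Fix a root $o$, and restrict to $t_o\in[\omega/4,3\omega/4]$ and $|t_i-t_o|\le\omega/4$.

Extract the factor $\prod_{\mathcal T}\hat x_e^{-1}$. The time increments along $\mathcal T$ then have independent densities $\hat x_ee^{-2\hat x_e|t|}$. Each is a centred Gaussian whose variance $V_e$ is exponentially distributed with mean $1/(2\hat x_e^2)$.

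For the other $\nu$ strong bonds use $e^{-2y}\ge e^{-1-y^2}$. Also insert the factor $\exp(-U\sum_i(t_i-t_o)^2)\le1$, which we regard as $n$ auxiliary edges to the root. By the matrix-tree theorem, the mean of these Gaussian factors given the $V_e$ is $\Xi^{-1/2}$, where
$$\Xi=\sum_{\mathcal T'}\ \prod_{f\in\mathcal T'\setminus\mathcal T}c_f\prod_{e\in\mathcal T\setminus\mathcal T'}V_e .$$
The sum is over spanning trees of the enlarged graph. Here $c_f=2\hat x_f^2$ for a strong bond and $c_f=2U$ for an auxiliary edge.

By the bijective basis exchange property [17], each $f\in\mathcal T'\setminus\mathcal T$ can be matched to its own $e\in\mathcal T\setminus\mathcal T'$ on the $\mathcal T$-path joining the ends of $f$. For a strong bond, maximality gives $\hat x_f\le\hat x_e$. A term with $j$ auxiliary edges therefore has mean at most $U^{-j}$. Using $\binom nl\le(1+\omega)^n\omega^{-l}$,
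$$\mathbb E\,\Xi\le\sum_{l,j}\binom\nu l\binom nj\binom n{l+j}U^{-j}
\le(1+\omega)^n\Big(1+\frac1\omega\Big)^\nu\Big(1+\frac1{U\omega}\Big)^n .$$

In the reweighted Gaussian law, each $t_i-t_o$ has variance at most $1/(2U)$. Šidák's inequality [18] states that a centred Gaussian vector satisfies $P(|Y_i|\le y\ \forall i)\ge\prod_iP(|Y_i|\le y)$. The restriction on the times thus has probability at least $(1-2e^{-U\omega^2/16})^n$.

Finally, $\mathbb E\,\Xi^{-1/2}\ge(\mathbb E\,\Xi)^{-1/2}$. Collecting the factors gives at least $1/u(K)$ when $U$ is large. ∎

### 3.3 Groups of clusters

Introduce the scales
$$U_k=U^{(3/2)^k},\qquad W_k=U^{(5/4)^k/16},\qquad R_k=2^{(k+4)^2}.$$
At *step $k$*, join two level-$k$ clusters when their distance is at most $R_k$, and call the resulting components *groups*. A group $G$ made of the clusters $G_1,\dots,G_m$ receives the weight
$$u(G)=(16/W_k)^{m-1}\prod_lu(G_l). \tag{9}$$
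If $u(G)\ge U_{k+1}$, it becomes a level-$(k+1)$ cluster. Otherwise it is *retired*.

Every level-$k$ cluster has $u\ge U_k$, so
$$\ln u(G)\ge(1-f_k)\sum_l\ln u(G_l),\qquad f_k=\tfrac1{16}(5/6)^k .$$
Since $\sum_kf_k<1/2$ and $u(K)\ge U^{|K|/2}$, a step-$k$ group satisfies
$$|G|\le\frac{4\ln u(G)}{\ln U},\qquad e^{\gamma|G|}\le u(G)^{1/6},\qquad{\rm diam}\,G\le|G|R_k . \tag{10}$$

**Lemma 4.** *There is a constant $Z$ such that the disorder probability that a given site lies in some group with $u(G)e^{\gamma|G|}>t$ is at most $Zt^{-s}$.*

*Proof.* For a finite set $K$, let $\phi(K)$ be the disorder average of $u(K)^se^{s\gamma|K|}$ on the event that the strong bonds inside $K$ connect it. Summing over spanning trees and over the remaining strong bonds gives
$$\sum_{K\ni0}\phi(K)e^{\gamma|K|}\le a^se^{(s+1)\gamma}\sum_nN_n\Big(e^{(2s+1)\gamma}\big([x^s]_{\rm av}+\delta U^s\big)\Big)^n(1+\delta a^s)^{d(n+1)} .$$
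We have $w(s)\le1-\epsilon$. For small $\gamma$, and $\delta$ small given $U$, the sum is therefore bounded by a constant $Z$ that does not depend on $U$.

Every group consists of disjoint level-0 clusters joined into a tree by links. A link made at step $k$ joins sites at distance at most $R_k$ and contributes the factor $16/W_k$ in (9). The total weight of the links from one site is at most
$$\zeta=\sum_k(2R_k+1)^d(16/W_k)^{s_0}.$$
Choose $U$ so large that $\zeta Z\le\gamma$.

Disjoint sets $K$ involve independent couplings. Let $X_h$ be the total weight of the linked structures of depth at most $h$ rooted at a given site. Then $X_{h+1}\le\sum_{K\ni0}\phi(K)e^{|K|\zeta X_h}$, and $X_h\le Z$ by induction. Markov's inequality finishes the proof. ∎

### 3.4 Barriers

Let $\Lambda_k$ be the complement of the level-$k$ clusters. It consists of the sites without strong bonds and the groups retired before step $k$. Put
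$$\ell_k=R_k/4,\qquad T_k=U_k^2,\qquad p=6(s_1+6).$$
A path is *$k$-short* if it stays within distance $\ell_k$ and time $T_k$ of its starting point. We shall prove, for all couplings:

> $(M_k)$ For each $i\in\Lambda_k$, the probability that some path in $\Lambda_k$ starting on $\{i\}\times[0,1]$ is not $k$-short is at most $U_k^{-p}$.

Let $G$ be a step-$k$ group. A *passage* between two of its lines is either one weak bridge, or two weak bridges joined by a $k$-short path in $\Lambda_k$. A *barrier* is a choice of cuts $(t_i)_{i\in G}$ that severs every level-0 cluster of $G$, and for which no passage leads from below these cuts to above them.

**Lemma 5.** *Assume $(M_0),\dots,(M_k)$. An interval $I$ with $|I|\ge u(G)$ contains a barrier with probability at least $\frac14e^{-\gamma|G|}$.*

*Proof.* Call a severing choice of cuts *admissible* if $|t_i-t_{i'}|\le W_j$ whenever $i$ and $i'$ lie in one group at a step $j\le k$. We claim that an interval with $|I|\ge W_k$ contains an admissible choice with probability at least
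$$\tfrac14\min\big(1,|I|/u(G)\big). \tag{11}$$

For a level-0 cluster, (11) follows from Lemma 3 by independent trials in unit intervals. For a group of $m\ge2$ clusters, the constituents are independent. By induction, all of them succeed in one interval of length $W_k$ with probability at least $\prod_lW_k/(4u(G_l))\ge W_k/u(G)$. There are at least $|I|/(2W_k)$ independent such intervals in $I$, which gives (11). For $m=1$ there is nothing to prove.

Now condition on the cuts and strong bridges of $G$, and fix an admissible choice. The passages are independent of this information. We bound the expected number of those leading from below to above. Single weak bridges contribute at most $2d\delta W_0|G|$.

Consider a passage that leaves $i\in G$ and enters $\Lambda_k$ at $(i_1,t)$. Give this entry point the least index $j<k$ for which all paths from it in $\Lambda_k$ are $j$-short, or the index $k$ if there is none.

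Groups retired at steps $j,\dots,k-1$ are farther than $R_j$ from $G$. Hence $B(i_1,\ell_j+1)\cap\Lambda_k\subset\Lambda_j$. By $(M_{j-1})$, an index $j\ge1$ has probability at most $U_{j-1}^{-p}$.

A passage of index $j$ ends at a site $i'$ within distance $R_j$ of $i$, so $|t_i-t_{i'}|\le W_j\le T_j$. It can lead from below to above only if $t\in(t_i-2T_j,t_i)$. The expected number of such passages is thus at most
$$2d|G|\cdot32d\,\delta^2\sum_{j\ge0}U_{j-1}^{-p}\,T_j^2\,(2\ell_j+1)^d,\qquad U_{-1}:=1 .$$
The series converges because $T_j^2=U_{j-1}^6$ for $j\ge1$. For small $\delta$, the two contributions total at most $\gamma|G|$.

Given the configuration in $\Lambda_k$, the unwanted passages are single points or pairs of points of a Poisson process. By Harris' inequality, the probability that there are none is at least the exponential of minus their expected number. Jensen's inequality then gives the factor $e^{-\gamma|G|}$. ∎

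Call $D\times[0,t]$ *regular* if every path in $\Lambda_k$ that starts there is $k$-short. In a regular set, a path meets at most one step-$k$ group, because distinct groups are more than $R_k$ apart. Its spatial diameter is at most the diameter of that group plus $2R_k$.

**Lemma 6.** *Assume $(M_0),\dots,(M_k)$. Let $\Theta\ge2T_k$ bound $e^{\gamma|G|}\max(u(G),2T_k)$ for all step-$k$ groups meeting $D$. For $t\ge6\Theta$,*
$$\mathbb P\big(D\times[0,t]\text{ is irregular or crossed}\big)\le|D|\Big((t+1)U_k^{-p}+e^{-t/(24\Theta)}\Big).$$

*Proof.* The first term bounds the probability of irregularity.

For a group $G$, divide $[0,t]$ into slabs of length $3h$, where $h=\max(u(G),2T_k)$. In each slab ask for a barrier in the middle third, counting only passages inside that slab. These events are independent. By Lemma 5, they all fail with probability at most $e^{-t/(24\Theta)}$.

In a regular set, a crossing path must visit its unique group in the first and the last third of every slab. Its excursions from the group are passages, so a barrier stops it. A union bound over the groups finishes the proof. ∎

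### 3.5 Induction

To fail $(M_0)$, the line of $i$ must have a bridge in $[-T_0-1,T_0+1]$, or have no cut in one of $[1,T_0]$ and $[1-T_0,0]$. This has probability at most $8d\delta(T_0+1)+2e^{1-T_0}\le U^{-p}$.

Assume $(M_0),\dots,(M_k)$, and take $D=B(i,\ell_{k+1})\cap\Lambda_{k+1}$. All step-$k$ groups meeting $D$ are retired, so (10) permits $\Theta=2U_k^{9/4}$. We use below that $R_{k+1}^d$ is smaller than any fixed positive power of $U_k$, for all $k$, once $U$ is large.

*Escape in time.* By Lemma 6, a slab of length $U_k^{5/2}$ is crossed with probability at most $1/2$. To travel a time $T_{k+1}=U_k^3$ inside $D$, a path must cross at least $U_k^{1/2}-2$ consecutive independent slabs in one of the two directions. This has probability at most $\frac12U_{k+1}^{-p}$.

*Escape in space.* A path that leaves $B(i,\ell_{k+1})$ first must traverse two disjoint shells of width about $\ell_{k+1}/3$. By (10), retired groups have diameter at most $6(3/2)^kR_k$, and the width exceeds this by more than $2R_k$. Each shell therefore contains a path in $\Lambda_k$ that is not $k$-short. These two events are independent. Each has probability at most
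$$R_{k+1}^d(2T_{k+1}+2)\,U_k^{-p}\le U_k^{4-p},$$
and $U_k^{8-2p}\le\frac12U_{k+1}^{-p}$.

This proves $(M_{k+1})$.

*Proof of Proposition 2.* Choose $k$ with $U_k^4\le t<U_k^6$, and put $r=R_k(\ln t)^2$. Since $k=O(\ln\ln t)$, we have $r=t^{o(1)}$.

Fix $\eta'<1/4$. By Lemma 4, except with disorder probability $t^{-s(1-\eta')+o(1)}$, every group meeting $D=B(i,r)$ has $u(G)e^{\gamma|G|}\le t^{1-\eta'}$. By (10) and $T_k\le t^{1/2}$, we may then take $\Theta=t^{1-\eta'}$.

Apply Lemma 6 to $[0,t]$ and to $[-t,0]$. On the regular event a path has diameter at most $R_k(\ln t+2)<r$, so it cannot leave through the side. The remaining probability is at most $t^{1-p/6+o(1)}\le t^{-q}$. ∎

### 3.6 Susceptibilities and gap

Let $\pi(g)$ be the probability that $(0,0)$ is connected to a point at time distance $g$. Lemma 1 bounds the autocorrelation $C(g)=\langle\sigma_0^z(0)\sigma_0^z(g)\rangle$ by $2\pi(g)$ for $g\le\beta/2$.

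For four times on the imaginary-time circle, let $g$ be the second largest of their four spacings. The times split into two sets separated by at least $g$ on both sides. The fourth cumulant is a finite sum of terms, each containing a covariance between these two sets, so it is $O(\pi(g))$. With one time fixed, the configurations with second largest spacing at most $g$ have volume $O(g^3)$. Hence
$$\chi\le4\int_0^\infty\pi(g)\,dg,\qquad|\chi_{\rm nl}|\le c\int_0^\infty g^2\pi(g)\,dg .$$
Apply Proposition 2 at the times $t,2t,4t,\dots$. Except with probability $O(t^{-s+\eta})$, this gives $\chi=O(t)$ and $|\chi_{\rm nl}|=O(t^3)$. The constants can be absorbed into $\eta$.

For the gap, take $t=L^{d/s+\eta}$. With probability tending to one, (7) holds at every site. Then $\Lambda\times[0,t]$ is crossed with probability at most $|\Lambda|t^{-q}\le1/2$. By Lemma 1 and the independence of slabs, all ground-state covariances of functions of $\sigma^z$ decay in time at a rate of at least $(\ln2)/t$. The ground state is positive in the $\sigma^z$ basis, so such functions generate all eigenvectors from it. Thus $\Delta E\ge(\ln2)/t$.

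Finally, take $t$ to be an arbitrarily large power of $|j|$. Then $r(t)<|j|$ for large $|j|$, and Lemma 1 bounds the averaged spatial correlation by $2t^{-q}+t^{-s+\eta}$. This proves (a).

## 4 Griffiths Phase: Lower Bounds

In a ferromagnet the surroundings can only slow a strongly coupled tree down. In a spin glass they exert a total force proportional to its size, and can break it apart. We prevent this by requiring a small fraction of its bonds to have the signs that the surroundings prefer. The constant $\gamma$ is chosen afresh in this section.

### 4.1 A single tree

Fix $n_0\ge3$. A lattice tree $\mathcal T$ with $n$ bonds can be cut into pieces of at most $n_0$ sites by deleting a set $\mathcal P$ of at most $4dn/n_0$ bonds. To see this, repeatedly detach a minimal rooted subtree with more than $(n_0-1)/2d$ sites. We fix one such $\mathcal P$ for each tree.

**Lemma 7.** *Given $\gamma\in(0,1)$ and $n_0$, there is an $M>1$ with the following property. Let $\mathcal T$ contain the origin and have $n\ge1$ bonds. Suppose that*

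- *$x_e\ge M$ on $\mathcal T$, and $x_e\le1$ on all other bonds touching $\mathcal T$;*
- *the signs on $\mathcal P$ minimize the free energy to within $1$, all other couplings being held fixed.*

*Then*
$$C(t)\ge\tfrac34\qquad\text{for }\ t\le\min(\beta,t_{\mathcal T}),\qquad t_{\mathcal T}=\tfrac1{32}\,e^{-\gamma n}\prod_{e\in\mathcal T}x_e .$$

*Proof.* We take $\beta<\infty$ and allow an error $2$ in the minimization. The case $\beta=\infty$ then follows as a limit.

*Energy estimate.* Let $b_e={\rm sgn}(J_e)\sigma^z_i\sigma^z_j$, and call $e$ *broken* when $b_e=-1$. For $S\subset\mathcal T$, the Hamiltonian $H_S=H+2\sum_{e\in S}x_eb_e$ has the signs on $S$ reversed.

In each piece that meets $S\setminus\mathcal P$, a gauge transformation restores the internal signs. It changes some signs on $\mathcal P$, and on at most $2dn_0$ bonds outside $\mathcal T$. Restoring the latter changes the Hamiltonian by at most $4dn_0$ in norm. What remains differs from $H$ only by signs on $\mathcal P$. With $v=2dn_0+1$, the minimality therefore gives
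$${\rm Tr}\,e^{-\beta(H_S+2v|S|)}\le{\rm Tr}\,e^{-\beta H}. \tag{12}$$

*Peierls estimate.* Prescribe finitely many spin flips on $\mathcal T$. Prescribe also some intervals $I_l$ between flip times during which bonds $e_l$ are broken, disjoint when they belong to the same bond. Let $S(t)$ be the set of bonds required to be broken at time $t$, and put $y_e=x_e-v$. On this event,
$$\exp\Big(-\int\sum_{e\in S(t)}(2x_eb_e+2v)\,dt\Big)=\prod_le^{2y_{e_l}|I_l|}.$$
Multiply the path weight by the left side and drop the requirement that the bonds be broken. The result is a trace of factors $e^{-\Delta t\,(H_S+2v|S|)}$ interleaved with operators $\sigma^x$. By Hölder's inequality for traces and (12), it is at most ${\rm Tr}\,e^{-\beta H}$. The prescribed event therefore has density, in the flip times, at most
$$\prod_le^{-2y_{e_l}|I_l|}. \tag{13}$$

*Contours.* Form a graph whose vertices are the flips on $\mathcal T$. Its edges are the maximal broken intervals of tree bonds, each joining the flips at its two ends. Call its components *contours*.

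A flip at $i$ ends exactly one interval on each tree bond at $i$. In a given contour, the numbers of flips at neighbouring sites therefore have the same parity. So a contour is either *odd* at every site or *even* at every site.

Suppose that $\sigma_0^z(0)\ne\sigma_0^z(t)$. Then some contour has an odd number of flips at the origin in $(0,t)$. Either this contour is odd, or it is even and its intervals cover time $0$ or time $t$.

Explore a contour from a flip at the origin, treating the flips in order of discovery. For each flip, and each incident tree bond other than the one by which it was discovered, record one of three letters. The letter says whether the interval leads to a new flip at the other site, to a new flip at the same site, or to a known flip. This word determines a spanning tree of the contour, with its site and bond labels. By (13), integrating over the signed length of an edge of this spanning tree gives a factor $1/y_e$. Put $y=M-v$.

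An odd contour has $n+1+l$ flips for some $l\ge0$. Its spanning tree uses every bond of $\mathcal T$, so its integrated weight is at most $y^{-l}\prod_{\mathcal T}y_e^{-1}$. The word has length at most $n+2dl$. It has at most $l$ letters of the second kind and at most $(2d-2)l$ of the third.

For $0<\xi\le1$, the number of such words is at most $\xi^{-2dl}(1+2\xi)^{n+2dl}$. Choose $1+2\xi=e^{\gamma/2}$, and then $M$ large. Summing over $l$, and integrating the first flip over $(0,t)$, bounds the contribution of odd contours by
$$2t\,e^{\gamma n/2}\prod_{\mathcal T}y_e^{-1}\le2t\,e^{\gamma n}\prod_{\mathcal T}x_e^{-1}\le\tfrac1{16}.$$

An even contour with $m\ge2$ flips has at most $3^{2dm}$ possible words. If it covers a given time, the distance of its first flip from that time is at most the total length of its spanning tree. Even contours thus contribute at most $2\sum_{m\ge2}m\,(3^{2d}/y)^m\le1/16$.

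Hence $\sigma^z_0(0)\ne\sigma^z_0(t)$ has probability at most $1/8$, and $C(t)\ge3/4$. ∎

The spectral representation gives $C\ge0$, and $C(t)\le e^{-t\Delta E}$ in the ground state. Lemma 7 therefore implies
$$\chi\ge\tfrac34\min(\beta,t_{\mathcal T}),\qquad\text{and}\qquad\Delta E\le1/t_{\mathcal T}\ \text{ if its hypothesis holds at }\beta=\infty. \tag{14}$$
If $\beta\le t_{\mathcal T}$, put $Y=\beta^{-1}\int_0^\beta\sigma_0^z\,dt$. Then $\langle Y^2\rangle\ge3/4$ and $\langle Y^4\rangle\le\langle Y^2\rangle$, so
$$\chi_{\rm nl}=\beta^3\big(\langle Y^4\rangle-3\langle Y^2\rangle^2\big)\le-\tfrac{15}{16}\beta^3. \tag{15}$$

### 4.2 Counting the trees

Choose $\gamma$ with $3(1+s_1)\gamma<\ln(1+\epsilon/2)$. Then choose $n_0$ with $2^{-4d/n_0}\ge e^{-\gamma}$, and $M>e^{2\gamma}$ as in Lemma 7.

By (3), the values $x<M$ contribute at most $\delta^s+\delta M^s$ to $[x^s]_{\rm av}$. For small $\delta$ there is therefore a finite $M'$ such that
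$$w':=[\,x^s\,\mathbf 1_{M\le x\le M'}\,]_{\rm av}\ge(1+\epsilon/2)/\tau_d .$$
We also take $\delta$ small enough that $(1-\delta)^{2d}\ge e^{-\gamma}$.

Let $\mu$ be the mean of $\ln x$ under the law reweighted by $x^s\mathbf 1_{M\le x\le M'}/w'$. For a fixed tree with $n$ bonds, $n$ large, we require three things.

1. All its bonds lie in $[M,M']$, and $|\sum\ln x_e-n\mu|\le\gamma n$. By the law of large numbers for the reweighted law, this has probability at least $\frac12w'^{\,n}e^{-sn(\mu+\gamma)}$.
2. All other bonds touching it have $x_e\le1$. This has probability at least $e^{-\gamma(n+1)}$.
3. The signs on $\mathcal P$ minimize the free energy. For a symmetric law, this has conditional probability at least $2^{-|\mathcal P|}\ge e^{-\gamma n}$. For a ferromagnet it is automatic, as the expansion in the $\sigma^x$ basis shows.

These events are disjoint for different trees, because $\mathcal T$ is the component of the origin among the bonds with $x_e>1$. On each of them, $t_{\mathcal T}\ge t_n:=e^{n(\mu-2\gamma)}/32$.

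Since $N_n\ge(\tau_de^{-\gamma})^n$ for large $n$, their union has probability at least
$${\rm const}\cdot\Big((1+\epsilon/2)\,e^{-3(1+s)\gamma}\Big)^n\,t_n^{-s}. \tag{16}$$
The bracket exceeds $1$. Take the least $n$ with $t_n\ge t$, so that $n=O(\ln t)$ and $t_n=O(t)$. Then (16) exceeds $t^{-s}$ for large $t$. Together with (14) and (15), this proves the first statement of (b).

### 4.3 The gap

Pack $\Lambda$ with disjoint boxes of side about $L^\eta$, and put $t=L^{d(1-2\eta)/s}$. At the centre of each box consider the event of section 4.2, with the signs minimizing the ground-state energy of that box alone.

These events are independent, and each has probability at least $t^{-s}$. There are of order $L^{d(1-\eta)}$ boxes, so at least one event occurs with probability tending to one. It remains to check that its signs also minimize the energy of $\Lambda$ to within $1$.

By assumption, Proposition 2 applies for some exponent. If $t'$ is a sufficiently large power of $L$, then with probability tending to one (7) holds at time $t'$ at every site. The corresponding radius is $L^{o(1)}$.

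Interpolate linearly between two choices of signs on $\mathcal P$. The absolute values of the couplings never exceed $x_e$, so the same percolation dominates throughout. By Lemma 1, the expectations $\langle\sigma_i^z\sigma_j^z\rangle$ on $\mathcal P$ in the small box and in $\Lambda$ differ by $O(t'^{-q})$. The energy differences between sign choices therefore agree up to $O(nM't'^{-q})=o(1)$.

Lemma 7 now applies in $\Lambda$, and (14) gives $\Delta E\le1/t$. Since $\eta$ is arbitrary, the theorem is proved. ∎

## 5 Conclusions

When strong bonds are rare, the Griffiths singularities of the transverse-field Ising spin glass are produced by lattice trees. The exponent obeys the equation of the chain, with $1/z$ replaced by $d/z$ and one extra factor $\tau_d$. Loops, weak links between clusters and frustration do not change the equation at this accuracy. In this regime the single-exponent description of [3] becomes a theorem with explicit values, including the onset fields (6).

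The result has definite limits.

- It does not reach the critical point.
- It does not cover Gaussian couplings. For these, (3) forces $d/z$ to be large, outside the fixed range $[s_0,s_1]$.
- Except on the plateau of section 2.1, the exponents are confined to a common, asymptotically sharp interval. We have not shown that they exist as limits at fixed $\Gamma$.
- The lower bound on $\chi_{\rm nl}$ concerns its modulus at low positive temperature. At exactly zero temperature only the upper bound on its tail is proved.
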